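\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Stability for the $k$-th Davenport constants]{Stability in the inverse problem of the $k$-th Davenport constants for groups of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_m\oplus C_n$ with $1<m\mid n$, and let $U$ be a zero-sum sequence over $G$ that is not a product of $k+1$ nontrivial zero-sum sequences. Then $|U|=\D_k(G)-t$ for some $t\ge0$, and the structure of $U$ is known when $t=0$. For $m<n$ and all $k$ and $t$, we prove that $U$ differs from an extremal sequence in at most $Ct$ terms, where $C$ is an absolute constant. For $m=n$ the same holds when $t\le\delta n$, with $\delta>0$ absolute, and it fails for even $n$ at $t=n/2-1$. We also extend Property B: if $t+1\le\delta n$, then every minimal zero-sum sequence over $C_n\oplus C_n$ of length $2n-1-t$ has a term of multiplicity at least $n-1-3t$. This bound is sharp.
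\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $k\in\N$. We write $\M_k(G)$ for the set of zero-sum sequences over $G$ that are not products of $k+1$ nontrivial zero-sum sequences. The largest length occurring in $\M_k(G)$ is Halter-Koch's $k$-th Davenport constant $\D_k(G)$ (see \cite[Section 6.1]{GH}). It is also the least length that forces $k$ disjoint nontrivial zero-sum subsequences. For $U\in\M_k(G)$, we call $t=\D_k(G)-|U|$ the \emph{deficiency} of $U$, and we call $U$ \emph{extremal} if $t=0$.

The extremal sequences are known for all groups of rank $2$. For $k=1$ this rests on Property B, which says that a minimal zero-sum sequence over $C_n\oplus C_n$ of length $2n-1$ has a term of multiplicity $n-1$ (\cite{GG,GGG,Re,Sc}). For $G=C_n\oplus C_n$ and arbitrary $k$, by \cite[Theorem 7.1]{GG} and \cite[Theorem 1.1]{Zh}, they are the sequences
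\begin{equation}\label{hom}
e_1^{an-1}\prod_{i=1}^{bn}(x_ie_1+e_2)\quad\text{with } a+b=k+1 \text{ and } \textstyle\sum x_i\equiv1\bmod n,
\end{equation}
and the sequences $e_1^{an}e_2^{bn-1}(xe_1+e_2)^{cn-1}(xe_1+2e_2)$ with $a+b+c=k+1$ and $x\in[2,n-2]$ prime to $n$. Here $(e_1,e_2)$ is a basis and $a,b,c\in\N$. Zhong settled the remaining groups.

\begin{theorem}[{\cite[Theorem 1.2]{Zh}}]\label{zhong}
Let $G=C_m\oplus C_n$ with $1<m\mid n$ and $m<n$. The extremal sequences in $\M_k(G)$ are the following.
\begin{itemize}
\item[(I)] $e_1^{m-1}\prod_{i=1}^{kn}(x_ie_1+e_2)$, where $(e_1,e_2)$ is a basis with orders $m,n$, and $\sum x_i\equiv1\bmod m$.
\item[(II)] $e_1^{kn-1}\prod_{i=1}^{m}(x_ie_1+e_2)$, where $(e_1,e_2)$ is a basis with orders $n,m$, and $\sum x_i\equiv1\bmod n$.
\item[(III)] $e_1^{m-1}\prod_{i=1}^{kn}(-x_ie_1+e_2)$, where $G=\la e_1,e_2\ra$, $\ord(e_1)>m$, $\ord(e_2)=n$, $x_i\ge0$, and $\sum x_i=m-1$.
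\item[(IV)] $e_1^{am-1}\prod_{i=1}^{kn-(a-1)m}((1-x_i)e_1+e_2)$, where $(e_1,e_2)$ is a basis with orders $n,m$, $a\in[2,kn/m-1]$, $x_i\ge0$, and $\sum x_i=m-1$.
\end{itemize}
\end{theorem}

Much less is known below the extremal length. Long minimal zero-sum sequences have been described over cyclic groups (\cite{SC1,Yu}) and over $C_2\oplus C_{2q}$ (\cite{SC2}). For general groups of rank $2$, there are results on the set of subsums when $k=t=1$ (see the account in \cite{GY}). We know of no general structure theorem for positive deficiency, even for $G=C_p\oplus C_p$ and $k=t=1$.

Our main theorem removes the hypothesis on the length from Theorem \ref{zhong}. We set $\dist(U,V)=\max\{|U|,|V|\}-|\gcd(U,V)|$, where $\gcd(U,V)$ is the longest common subsequence.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G=C_m\oplus C_n$ with $1<m\mid n$ and $m<n$, let $k\ge1$, and let $U\in\M_k(G)$ be arbitrary. Then there is a sequence $U^*$ of one of the forms {\rm(I)--(IV)} such that
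\[
\dist(U,U^*)\le C\,(\D_k(G)-|U|).
\]
\end{theorem}

Since $\dist(U,U^*)\ge\D_k(G)-|U|$, this determines the distance from every $U$ to the set of extremal sequences up to an absolute factor. For $m=n$ the unrestricted statement is false, and we obtain the right range up to a constant factor.

\begin{theorem}\label{main2}
There are absolute constants $C,\delta>0$ such that, for $G=C_n\oplus C_n$, the following hold.
\begin{enumerate}
\item[1.] If $k\ge1$ and $U\in\M_k(G)$ has deficiency $t\le\delta n$, then $\dist(U,U^*)\le Ct$ for some extremal $U^*\in\M_k(G)$.
\item[2.] If $n\ge4$ is even, then, as $k$ varies, there are $U\in\M_k(G)$ of deficiency $n/2-1$ at arbitrarily large distance from all extremal sequences.
\end{enumerate}
\end{theorem}

For minimal zero-sum sequences we obtain a sharp bound on the multiplicity.

\begin{theorem}\label{main3}
There is an absolute constant $\delta>0$ with the following property. Let $U$ be a minimal zero-sum sequence over $C_n\oplus C_n$ of length $2n-1-t$, where $t+1\le\delta n$. Then there is a basis $(e_1,e_2)$ such that
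\[
\mathsf v_{e_1}(U)\ge n-1-3t
\]
and at most $3t$ terms of $U$ lie outside $\{e_1\}\cup(e_2+\la e_1\ra)$. The bound $n-1-3t$ is best possible for all such $n$ and $t$.
\end{theorem}

We first prove an approximate structure theorem over $C_n\oplus C_n$ for $k\le2$. This uses the expansion method of Alon and Dubiner \cite{AD} together with convex geometry, a combination developed for the Erd\H os--Ginzburg--Ziv problem modulo a prime by Zakharov \cite{Za} (see \cite{BHS,SP} for inverse results at the extremal length for large primes). We then reduce the error from $o(n)$ to $O(t+1)$. Finally we pass to $C_m\oplus C_n$ by block decompositions, as in \cite{Sc,Zh}. The case $t=0$ of Theorem \ref{main} is Theorem \ref{zhong} and is not reproved. Because of a compactness argument, we obtain no numerical values for $C$ and $\delta$.

\section{Notation and Preliminaries}

We follow the notation of \cite{GH}. Sequences are unordered and written multiplicatively. For a sequence $S$, we denote by $|S|$, $\sigma(S)$, $\supp(S)$ and $\mathsf v_g(S)$ its length, its sum, its support and the multiplicity of $g$. The set of sums of nontrivial subsequences is $\Sigma(S)$, and the set of sums of $j$-term subsequences is $\Sigma_j(S)$. A \emph{pair} is a sequence of two distinct elements. For $a\in\Z/n\Z$, let $\|a\|$ be the least absolute value of a representative of $a$.

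A basis $(e_1,e_2)$ of $C_n^2$ defines coordinates $x,y$. We use the same letters for the coordinates on $\Z^2$, and $x(S)$, $y(S)$ denote sums over the terms of $S$. The set $\{e_1\}\cup(e_2+\la e_1\ra)$ is a \emph{frame}, with \emph{apex} $e_1$ and \emph{line} $e_2+\la e_1\ra$. We call $U\in\M_k(C_n^2)$ \emph{$r$-framed} if there are a frame and $a,b\in\N$ with $a+b=k+1$ such that at least $an-r$ terms equal the apex and at least $bn-r$ terms lie on the line.

\begin{lemma}\label{known}
Let $k,m,n\in\N$ with $m\mid n$.
\begin{enumerate}
\item[1.] $\D_k(C_m\oplus C_n)=kn+m-1$.
\item[2.] Any $3n-2$ terms from $C_n^2$ contain a zero-sum subsequence of length in $[1,n]$. Any $2n-1$ terms from $C_n$ contain one of length $n$.
\item[3.] If $ST$ is zero-sum free, then $|\Sigma(ST)|\ge|\Sigma(S)|+|\Sigma(T)|$.
\item[4.] The extremal sequences in $\M_k(C_n)$ are the $g^{kn}$ with $\ord(g)=n$.
\item[5.] A convex lattice polygon without interior lattice points either lies between two consecutive parallel lattice lines or is unimodularly equivalent to the triangle with vertices $(0,0),(2,0),(0,2)$.
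\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Chapters 5 and 6]{GH} for Items 1--3, \cite[Theorem 3.2]{Zh} for Item 4, and \cite{Ra} for Item 5.
\end{proof}

We use the following consequences freely. A zero-sum sequence over $C_n^2$ of length at least $jn$ is a product of $j$ nontrivial zero-sum sequences. An $r$-framed sequence has fewer than $2r$ terms outside its frame. If $U\in\M_k(C_n^2)$ has deficiency $t$ and $B$ is a nontrivial proper zero-sum subsequence, then $k\ge2$ and $B^{-1}U\in\M_{k-1}(C_n^2)$ has deficiency $t+|B|-n$. In particular,
\begin{equation}\label{short}
|B|\ge n-t.
\end{equation}
If moreover $B^{-1}U$ is $r$-framed and $B$ consists of $n$ copies of its apex or of $n$ terms from its line, then $U$ is $r$-framed.

\begin{lemma}\label{cyclic}
Let $q\ge2$ and $1\le h\le kq/5$. A sequence over $C_q$ of length at least $kq-h$ that contains $h$ disjoint pairs has $k$ disjoint nontrivial zero-sum subsequences.
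\end{lemma}
\begin{proof}
If $q=2$, there are $h$ zeros and $2(k-h)$ further terms. If $q\ge3$, write $h=h_1+\dots+h_k$ with integers $h_i\in[0,q/3]$. Form $k$ disjoint subsequences, the $i$-th consisting of $h_i$ pairs and $q-3h_i$ further terms. If one of them were zero-sum free, it would have at least $q$ nonzero subsums by Lemma \ref{known}.3.
\end{proof}

\begin{lemma}\label{cube}
In a finite abelian group, a set $\{0,\xi_1\}+\dots+\{0,\xi_d\}$ has more than $d$ elements or contains a coset of some $\la\xi_i\ra$.
\end{lemma}
\begin{proof}
A partial sum that is not enlarged by adding $\{0,\xi_i\}$ is invariant under $\xi_i$.
\end{proof}

The next lemma uses the classical averaging argument of Erd\H os--Heilbronn and Olson.

\begin{lemma}\label{growth}
Let $A$ generate a subgroup $H$ of $C_n^2$, and let $Y\subset H$ have density $\rho\in(0,1/2]$. Set $\partial(z)=|(Y+z)\setminus Y|$. Then, with absolute implied constants,
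\[
\max_{a\in A}\partial(a)\gg\min\{|Y|,|A|\}\qquad\text{and}\qquad \max_{a\in A}\partial(a)\gg\frac{|Y|}{n\sqrt\rho+\sqrt n}.
\]
\end{lemma}
\begin{proof}
Let $B_j$ be the set of sums of at most $j$ elements of $A\cup-A$. If $|B_j|\ge2|Y|$, then $\sum_z|(Y+z)\cap Y|=|Y|^2$ gives $z\in B_j$ with $\partial(z)\ge|Y|/2$. Since $\partial$ is even and subadditive, $\max_A\partial\ge|Y|/(2j)$.

If $B_{3j}\ne H$, the translates of $B_1$ by elements of word lengths $0,3,\dots,3j$ are disjoint. Thus $|B_{3j+1}|\ge\min\{|H|,(j+1)|A|\}$, which gives the first bound.

Choose $a_1,a_2,\ldots\in A$ generating $H$ such that all indices $n_i=[\la a_1,\dots,a_i\ra:\la a_1,\dots,a_{i-1}\ra]$ exceed $1$. Then $n_i\le n$ and $\prod n_i=|H|\le n^2$. Set $u=\lceil n\sqrt{2\rho}+\sqrt n\rceil$ and $u_i=\min\{n_i,u\}$. The sums $\sum c_ia_i$ with $0\le c_i<u_i$ are distinct, and their number is at least $|H|\min\{1,(u/n)^2\}\ge2|Y|$. Their word lengths are at most $\sum(u_i-1)\le\frac{u-1}{\log u}\sum\log u_i\le4u$. This gives the second bound.
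\end{proof}

Summing over dyadic ranges of the density, we see that the best steps $Y\mapsto Y\cup(Y+a)$ lead from a single point to density greater than a given $\rho\le1/2$ within
\begin{equation}\label{steps}
O(n\sqrt\rho+\sqrt n\log n)
\end{equation}
steps. The generating set may change from step to step.

\begin{lemma}\label{cover}
There is an absolute constant $K\in\N$ with the following property. For every sequence $W$ over $C_m^2$ with $m\ge 2$ and $|W|\ge4Km$, there are a coset $g+H$ containing all but at most $Km$ terms of $W$, and a subsequence $R$ of at most $2Km$ terms in this coset, such that $\Sigma_{Km}(R)=H$.
\end{lemma}
\begin{proof}
We remove sets of terms from $W$ one after another. Let $T$ be the remaining sequence and let $H(T)$ be the group generated by the differences of its terms. A round has two parts.

First, repeatedly remove a set of $O(\log m)$ terms whose differences generate $H(T)$. Chains of subgroups have length $O(\log m)$. So after removing $O(\sqrt m\log^2m)$ terms, we have $\lceil\sqrt m\,\rceil$ consecutive sets belonging to the same group $H$. These sets and $T$ lie in one coset $g+H$. Modulo any subgroup of $H$ of index at most $\sqrt m$, their sumset is a full coset of $H$, since each summand enlarges it until this happens.

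Second, keep a set $Y$ inside a coset of $H(T)$, starting from a point. Remove a pair $g_1g_2$ chosen by Lemma \ref{growth}, and replace $Y$ by $Y+\{g_1,g_2\}$. If $H(T)$ shrinks, restrict $Y$ to its densest coset. By \eqref{steps}, the density exceeds $1/2$ after $O(m)$ steps. Do this twice. Then the sumset of the removed pairs contains a coset of the final group $H'=H(T)$.

If $[H:H']>\sqrt m$, start a new round; this happens at most four times. Otherwise the sumset of the $\lceil\sqrt m\,\rceil$ sets and the pairs is a coset of $H$. In total we have removed at most $Km$ terms, for an absolute $K$. Adding fixed terms of $T$, we make the number of summands equal to $Km$, and then the coset is $H$.
\end{proof}

\begin{lemma}\label{cross}
Let $F$ be a sequence over $C_n^2$ with $\min\{\|x(X)\|,\|y(X)\|\}\le\Lambda<n/20$ for all $X\mid F$. Then the sum over the terms of $F$ of $\|x\|$, or that of $\|y\|$, is at most $8\Lambda$.
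\end{lemma}
\begin{proof}
It suffices to find a coordinate in which all subsums have norm at most $4\Lambda$, since terms of the same sign can be added one at a time. We may assume that there is a minimal $X\mid F$ having a coordinate sum of norm greater than $2\Lambda$, say $\|x(X)\|>2\Lambda$. Then $\|y(X)\|\le\Lambda$, and all subsums of $X$ have $\|y\|\le2\Lambda$. If $X'\mid X^{-1}F$ had $\|y(X')\|>2\Lambda$, then $\|x(X')\|\le\Lambda$, and $XX'$ would violate the hypothesis.
\end{proof}

\begin{lemma}\label{quadrant}
Let $P$ and $Q$ be sequences over $\Z^2$ whose terms satisfy $x>0>y$ and $y>0>x$, respectively. Suppose that the sum of every nontrivial subsequence of $PQ$ has a positive coordinate. Then
\[
\min\{-y(P),-x(Q)\}\le x(P)-|P|+y(Q)-|Q|.
\]
\end{lemma}
\begin{proof}
We use induction on $|PQ|$. The assertion is clear if $P$ or $Q$ is trivial. Take terms $(a,-b)$ of $P$ and $(-a',b')$ of $Q$; by symmetry, assume $a>a'$. If $b'<b$, replace them by their sum, as a term of $P$. The two entries on the left drop by $b'$ and $a'$, and the right side drops by $a'+b'-1$. If $b'\ge b$, delete both terms. The entries drop by $b$ and $a'$, and the right side drops by $a+b'-2\ge a'+b-1$. In both cases the induction hypothesis gives the result.
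\end{proof}

\section{Proof of main theorems}

We begin with a continuous version of the problem. Let $(v_i)$ be a finite or countable family in $\Z^2$ whose convex hull does not contain $0$, with weights $\mu_i>0$. A \emph{portion} is a finitely supported family $\theta=(\theta_i)$ of nonnegative reals. Its \emph{mass} is $|\theta|=\sum\theta_i$ and its \emph{value} is $\sum\theta_iv_i$. We write $\theta<\mu$ if $\theta_i<\mu_i$ for all $i$. A portion is a \emph{cycle} if either the $v_i$ with $\theta_i>0$ span $\R^2$ and the value lies in $\Z^2$, or these $v_i$ lie on one ray and $|\theta|\ge1$.

\begin{proposition}\label{geo}
Let $k\in\{1,2\}$, and suppose that no $k$ cycles have sum $<\mu$. Then $\sum\mu_i\le k+1$. If equality holds, there is a homomorphism $f\colon\Z^2\to\Z$ with $f(v_i)\in\{0,1\}$ for all $i$, such that each of the two values has positive integral total weight.
\end{proposition}
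\begin{proof}
Write $v_i=d_iu_i$ with $d_i\in\N$ and $u_i$ primitive. A spanning cycle $\theta$ for $(u_i)$ gives the cycle $(\theta_i/d_i)$ for $(v_i)$, so the hypothesis passes to $(u_i)$. Suppose $\sum\mu_i>k+1$. For a large finite subfamily and large $p$, take $\lceil p\mu_i\rceil-1$ copies of each $u_i$. There are $k$ disjoint nontrivial zero-sum subsequences modulo $p$. Dividing their multiplicities by $p$ gives $k$ cycles, all with values in $\Z^2$, whose sum is $<\mu$. This is a contradiction.

Now let $\sum\mu_i=k+1$, and let $P$ be the convex hull of $0$ and the $u_i$. It is two-dimensional, since a ray has weight at most $k$. Suppose $P$ has an interior lattice point. Then some primitive $w$ equals $\sum\theta_iu_i$ for a spanning portion with $|\theta|<1$. Replace $\mu$ by $\mu-\varepsilon\theta$ and adjoin $w$ with a small weight $\varepsilon$. The total weight increases, so the previous paragraph gives $k$ cycles with values in $\Z^2$. Substituting $\theta$ for $w$ contradicts the hypothesis.

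Apply Lemma \ref{known}.5 to the hulls of $0$ and finitely many $u_i$. The exceptional triangle does not occur, because $0$ is a vertex and the other vertices are primitive. A polygon lies in only finitely many strips of lattice width one, so one strip contains $P$. Hence, in suitable coordinates, every $u_i$ equals $(1,0)$ or lies on the line $y=1$. Let $\alpha$ and $\beta$ be the weights of these two parts.

Suppose $k=2$ and some cycle $\theta<\mu$ has mass at most $1$. The case $k=1$, applied to $\mu-\theta$, gives $|\theta|=1$ and a homomorphism $f$. Since $\sum\theta_if(v_i)$ is an integer, $f$ also works for $\mu$. So for both values of $k$ we may assume that no cycle $<\mu$ has mass at most $1$. This too passes to $(u_i)$, and every ray has weight at most $1$.

Suppose $\beta>1$, and set $h=\min\{1,\beta-1\}$. Consider the portions $\theta<\mu$ of mass $1$ supported on the $u_i$ with $y=1$. The numbers $\sum\theta_ix(u_i)$ form an interval $J$ without integers. For $k=1$, we may also add $(1,0)$ with any weight less than $\alpha$, and still no integer occurs. So $J$ has length at most $h$ in both cases. Its length is the sum of $x$ over the top weight $h$ of the line minus the sum over the bottom weight $h$. Let $c$ be an integral median of $x$, and let $\beta_+$ and $\beta_-$ be the weights of $x>c$ and $x<c$. Since $\beta_++\beta_-\ge\beta-1\ge h$, the length is at least
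\[
\min\{h,\beta_+\}+\min\{h,\beta_-\}\ge h,
\]
and equality holds throughout. If $\beta_+,\beta_->0$, then $(c,1)$ has weight $1$ and $c\in J$, which is impossible. Thus one of $\beta_\pm$ vanishes, and equality forces $|x-c|\le1$ on the line. After a shear, the $u_i$ lie in $\{(1,0),(0,1),(1,1)\}$. For $k=2$, all three have weight $1$. For $k=1$, let $\beta_0$ be the weight of $(0,1)$. The interval $(1-\beta_0,2-\beta_0)$ contains no integer, so $\beta_0=1$. Interchanging the coordinates, we may therefore assume $\alpha=\beta=1$ whenever $k=1$.

We return to the $v_i$. Let $k=1$. Then $f=y$ works unless some $y(v_i)\ge2$. In that case, the values of portions $<\mu$ on the line $y=1$ fill an interval, whose length must be at most $1$. The horizontal $v_i$ contribute at least $1$ to this length, with equality only if they are primitive. The other $v_i$ contribute a positive amount unless they are multiples of one vector $(c,1)$. Hence $f=x-cy$ works.

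Let $k=2$. If the diagonal ray carries a nonprimitive $v_i$, or if both axes do, then $(1,1)=\varepsilon(1,0)+\varepsilon(0,1)+(1-\varepsilon)(1,1)$ yields a cycle $<\mu$ of mass at most $1$ for small $\varepsilon$. This was excluded, so $f=x$ or $f=y$ works.
\end{proof}

In the next three proofs, $U$ runs through a family of sequences with $n\to\infty$, and we pass to infinite subfamilies whenever convenient.

\begin{proposition}\label{approx}
Let $k\in\{1,2\}$ and let $U\in\M_k(C_n^2)$ have deficiency $t=o(n)$. Then $U$ is $o(n)$-framed.
\end{proposition}
\begin{proof}
Let $G=C_n^2$, and let $S$ arise from $U$ by deleting one term. Then $S$ has no $k$ disjoint nontrivial zero-sum subsequences. Lemma \ref{known}.1 gives two facts. Any $(k+\frac12)n$ terms of $S$ generate $G$. A subgroup $H$ of order $O(n)$ has $\D_j(H)\le jn+o(n)$. The latter applies to the kernel of any homomorphism $G\to\Z/n\Z$ that takes a nonzero value of bounded norm.

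Fix a small $\eta>0$. It suffices to find, along a subfamily, a homomorphism $\lambda\colon G\to\Z/n\Z$ and $a,b\in\N$ with $a+b=k+1$ such that
\begin{equation}\label{goal}
\lambda=0\text{ on at least }(a-5\eta)n\text{ terms of } S,\quad \lambda=1\text{ on at least }(b-5\eta)n.
\end{equation}
Indeed, $\ker\lambda$ is then cyclic of order $n$. By Lemma \ref{cyclic} (with $k=1$) and \eqref{short}, the terms in $\ker\lambda$ contain fewer than $\lceil5\eta n\rceil$ disjoint pairs. So all but $O(\eta n)$ of them equal one element, which has order $n$ by \eqref{short}. Thus $U$ is $O(\eta n)$-framed.

List the elements $g_1,g_2,\ldots$ of $G$ by decreasing multiplicity in $S$. We may assume that all limits $\mu_i=\lim\mathsf v_{g_i}(S)/n$ exist.

\smallskip\noindent
CASE 1: $\sum\mu_i<k+1$.

For small $\eta$, after deleting any $3\eta n$ terms, the remaining support generates $G$ and its size tends to infinity.

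\begin{claim}\label{thin}
There are $M=M(\eta)\in\N$ and a nonzero homomorphism $\lambda\colon G\to\Z/n\Z$ such that $\|\lambda(g)\|\le M$ for all but at most $\eta n$ terms $g$ of $S$.
\end{claim}
\begin{proof}[Proof of \ref{thin}]
Suppose not. Let $T$ arise from $S$ by deleting at most $\eta n/2$ terms, and let $Y\subset G$ have density at most $1/2$. We have
\[
\partial(z)=n^{-2}\sum_{\lambda\ne0}|\widehat{1_Y}(\lambda)|^2\big(1-\cos(2\pi\lambda(z)/n)\big),\qquad n^{-2}\sum_{\lambda\neq0}|\widehat{1_Y}(\lambda)|^2\ge|Y|/2.
\]
Average over $z=jg$, where $g$ is a term of $T$ and $0\le j<\lceil n/M\rceil$. For each $\lambda\ne0$, a proportion at least $\eta/6$ of the terms have $\|\lambda(g)\|>M$, and for these the cosine has mean at most $1/2$. So the mean of $\partial$ is at least $\eta|Y|/24$, and some term has $\partial(g)\ge\eta M|Y|/(24n)$.

Together with \eqref{steps}, this shows that a set of subsums of density greater than $1/2$ can be built from
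\[
O\Big(n\sqrt\rho+\sqrt n\log n+\frac{n}{\eta M}\log\frac1\rho\Big)
\]
terms. This is less than $\eta n/4$ if $\rho$ is small and then $M$ is large. Doing it twice, we cover $G$ by subsums of $\eta n/2$ terms. With one further term, we obtain a zero-sum subsequence contradicting \eqref{short}.
\end{proof}

Discard the exceptional terms, and let $y(g)\in[-M,M]$ represent $\lambda(g)$ on the others. For a subsequence $T$ of these that omits at most $3\eta n$ terms of $S$, let $J(T)$ be its set of $y$-values and set
\[
H(T)=\Big\{\sum_{g\in\supp(T)}c_gg\colon c_g\in\Z,\ \sum c_gy(g)=0\Big\}.
\]
Then $H(T)\subset\ker\lambda$ and $G/H(T)$ is cyclic, so $n\le|H(T)|\le Mn$. Hence $(J(T),H(T))$ can decrease at most $3M+1$ times. Set $\kappa=\eta/(3M+2)$. Deleting at most $\eta n$ further terms, we obtain $T$ such that $J=J(T)$ and $H=H(T)$ survive the deletion of any $\kappa n$ terms. Divide $y$ by $\gcd J$. Then $y$ induces an isomorphism $G/H\to\Z/n'\Z$ with $n'\mid n$ and $n'\ge n/M$.

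Suppose that at most $\kappa n/2$ terms of $T$ have been used. Let $A$ be the set of all $\sigma(X)-\sigma(X')$, where $X,X'$ are disjoint sequences of at most $M'$ unused terms with $y(X)=y(X')$. The set $A$ contains all differences of unused terms with equal $y$, so $|A|\to\infty$. The integral relations among the elements of $J$ are generated by relations of bounded size, so $A$ generates $H$ if $M'=M'(M)$ is large. By the first bound of Lemma \ref{growth}, the steps $Y\mapsto Y+\{\sigma(X),\sigma(X')\}$ reach density greater than $1/2$ in a coset of $H$ after $o(n)$ steps. Doing this twice gives $R\mid T$ with $|R|=o(n)$ whose subsums cover the coset of $H$ corresponding to some integer $y_R=o(n)$. We construct $k$ disjoint such sequences $R$.

Any nontrivial sequence of other terms of $T$ with $y$-sum congruent to $-y_R$ modulo $n'$ is completed to a zero-sum sequence by terms of $R$. Recall that $\gcd J=1$ and that each value in $J$ occurs at least $\kappa n$ times. If $J$ had elements of both signs, we would get a zero-sum subsequence of length $o(n)$. So we may assume $y\ge0$.

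Let $(\alpha+o(1))n$ and $(\beta+o(1))n$ be the numbers of terms of $T$ with $y=0$ and $y>0$, and let $y(T)/n'\to\omega>0$. Set $a=\max\{1,\lceil\alpha\rceil\}$ and $b=\lceil\omega\rceil$. The unused terms with $y=0$ contain $a-1$ disjoint nontrivial zero-sum subsequences. The others give $\min\{k,b-1\}$ more. To see this, form sequences with $y$-sums $n'-y_R$ greedily, reserving for each a bounded number of terms whose $y$-subsums include $M$ consecutive integers. Thus
\begin{equation}\label{count}
k+1-2\eta\le\alpha+\beta\le\alpha+\omega\le a+b\le k+1.
\end{equation}
It follows that $a+b=k+1$, $\alpha\ge a-2\eta$ and $b-2\eta\le\beta\le\omega\le b$. This forces $n'=n$, and at most $(2\eta+o(1))n$ terms have $y\ge2$. So \eqref{goal} holds.

\smallskip\noindent
CASE 2: $\sum\mu_i=k+1$.

We keep only the indices with $\mu_i>0$. Fix $p_0$ such that $g_1,\dots,g_{p_0}$ generate $G$ for large $n$. For $p\ge p_0$, call $f\in\Z^p$ \emph{induced} if some homomorphism $G\to\Z/n\Z$ maps $g_i$ to $f_i$ for all $i\le p$. By a diagonal argument, we may assume that each $f$ is induced either for all large $n$ or for no large $n$. Let $\Gamma_p$ be the group of vectors of the first kind. Its image modulo $n$ has at most $n^2$ elements, so its rank is at most $2$. The restrictions $\Gamma_p\to\Gamma_{p_0}$ are injective.

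Let $\Gamma$ be the group of integer families $(f_i)$ whose truncations lie in $\Gamma_p$ for all $p\ge p_0$. Then $\Gamma\cong\Z^d$ with $d\le2$. Evaluating a basis of $\Gamma$ at $i$ gives a vector $v_i\in\Z^d$.

\begin{claim}\label{realize}
Let $\theta$ be a nonzero portion whose vectors span $\R^d$ and whose value lies in $\Z^d$, and let $\varepsilon>0$. Then there is $p$ such that, for large $n$, some nontrivial $\prod_{i\le p}g_i^{c_i}$ with $0\le c_i\le(\theta_i+\varepsilon\mu_i)n$ has sum zero.
\end{claim}
\begin{proof}[Proof of \ref{realize}]
We make three arbitrarily small changes to $\theta$. First, keeping its value, we make its support equal to $[1,p_1]$ for some $p_1\ge p_0$. The images of the $\Gamma_p$ in $\Z^{p_1}$ decrease, and by injectivity their intersection is the image of $\Gamma$. So the union of their annihilators in $(\R/\Z)^{p_1}$ is dense in the annihilator of that image. A second change therefore achieves $\theta\cdot f\in\Z$ for all $f\in\Gamma_p$, for some $p\ge p_1$. By injectivity, a third change makes $\theta$ positive on $[1,p]$ without altering these products.

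The finite group $\{c/n\colon c\in\Z^p,\ \sum c_ig_i=0\}\subset(\R/\Z)^p$ is annihilated exactly by the induced vectors. By Weyl's criterion, it becomes equidistributed in the annihilator of $\Gamma_p$. Hence it has points tending to $\theta$.
\end{proof}

If $d=0$, or if $d=1$ and the $v_i$ have both signs, then \ref{realize} applies to arbitrarily small portions, contrary to \eqref{short}. Suppose $d=1$ and all $v_i\ge0$. Let $\alpha$ and $\beta$ be the weights of $v_i=0$ and $v_i>0$, and let $\omega=\sum\mu_iv_i$. Applying \ref{realize} to portions of value $1$, we get \eqref{count} with $\eta=0$. So all $v_i\in\{0,1\}$, with weights $a$ and $b$.

Suppose $d=2$. If $\sum c_iv_i=0$ with $c_i\in\N_0$ not all zero, then $\sum c_ig_i$ lies in the common kernel of two homomorphisms inducing a basis of $\Gamma$ on these indices. This kernel has bounded order, contrary to \eqref{short}. So $0$ is not in the convex hull of the $v_i$. Finitely many $g_i$ whose $v_i$ lie on one ray lie in a subgroup of order $O(n)$. Thus the conclusion of \ref{realize} holds for all cycles, and no $k$ cycles have sum $<\mu$. Now Proposition \ref{geo} applies.

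In both cases, some $f\in\Gamma$ takes only the values $0$ and $1$, with positive integral weights. A long truncation of $f$ gives \eqref{goal}.
\end{proof}

We next prepare the reduction of the error term. Let $k\in\{1,2\}$ and $t=o(n)$. Given a basis, write $U=e_1^{n-s}LE$, where $L$ consists of the terms on the line and $E$ of the terms outside the frame. We call the basis \emph{adapted} if $|s|$, $|E|$ and the sum of $\|y\|$ over $E$ are all $o(n)$. We then regard $y$ as an integer of least absolute value on each term. Write $E=E_-E_+$ according to whether $y\le0$ or $y\ge2$. Set
\[
N=-y(E_-),\qquad c=y(E_+)-|E_+|,
\]
and let $u$ be the number of terms of $E$ with $y=0$. Since $\sigma(U)=0$, we have $y(LE)=kn$, whence
\begin{equation}\label{identity}
s-1=t+|E_-|+N-c,\qquad |E_-|\le N+u,\qquad |E_+|\le c.
\end{equation}

Call a nontrivial $X\mid LE$ \emph{level} if $y(X)=0$ in $\Z$. Then $|X|=o(n)$. Let $w(X)\in[1,n]$ represent $x(X)$. If $w(X)\ge s$, then $Xe_1^{n-w(X)}$ is a proper zero-sum subsequence. Therefore
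\begin{equation}\label{level}
w(X)\le s-1\ \text{ if }k=1,\qquad w(X)\le\max\{s-1,|X|+t\}\ \text{ if }k=2.
\end{equation}
In particular $w=o(n)$, and $w$ is additive on disjoint level sequences.

Suppose $N\ge1$. Then $E_-$ together with any $N$ terms of $L$ is level. Exchanging one term shows that, if $e_2\in\supp(L)$, the $x$-coordinates on $L$ are represented by integers of size $o(n)$. Let $\Delta$ be the sum of the $N$ largest of them minus the sum of the $N$ smallest. If $N=0$, set $\Delta=0$. Distribute the $N$ smallest terms among the terms of $E_-$ to form $|E_-|$ level sequences. Each has $w\ge1$, and a single term with $y=0$ has $w\ge2$. Exchanging the smallest terms for the largest, one at a time, gives a total of at least $|E_-|+u+\Delta$. By \eqref{identity} and \eqref{level},
\begin{equation}\label{key}
u+\Delta+c\le N+t\ \text{ if }k=1,\qquad u+\Delta\le N+t\ \text{ if }k=2.
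\end{equation}
This also holds if $E_-$ is trivial, because $s\ge1$ when $k=1$.

\begin{proof}[Proof of Theorem \ref{main3}]
If no $\delta$ works, there is a family of counterexamples with $t+1=o(n)$. By Proposition \ref{approx}, $U=e_1^{n-s}LE$ with $s,|E|=o(n)$.

We first find an adapted basis. If the given one is not adapted, we may assume that some $X\mid E$ has $\|y(X)\|\gg n$. Let $i\in[1,n]$ represent $-y(X)$. By minimality, $X$ together with any $i$ terms of $L$ has $x$-sum in $[1,s-1]$ modulo $n$. By Lemma \ref{cube}, $L$ has fewer than $s$ disjoint pairs. So we can write $U=e_1^{n-s}e_2^{n-s'}F$ with $s',|F|=o(n)$. By minimality, Lemma \ref{cross} applies to $F$ with $\Lambda=\max\{s,s'\}$. Hence, after interchanging $e_1$ and $e_2$ if necessary, the basis is adapted.

If $N+u\le t$, then \eqref{identity} and \eqref{key} give
\[
s-1\le t+2N+u\le3t\qquad\text{and}\qquad |E|\le N+u+c\le2N+t\le3t,
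\]
as required. So suppose $N+u>t$. Then $\Delta+c<2N$ by \eqref{key}. Take for $e_2$ the term of $L$ with the $N$-th smallest $x$-coordinate. The $2N$ extreme terms of $L$ have $\sum|x|=\Delta$, and the other terms of $L$ have $x\in\{0,1\}$.

By \eqref{level}, every $X\mid E$ with $y(X)\le0$ now has $\|x(X)\|=o(n)$. Considering $E_-X$, we see that the same holds for $X\mid E_+$ with $y(X)\le N$. Since $y(E_+)\le2c<4N$, the terms with $2\le y\le N$ can be split into at most eight such sequences. If there is a term with $y>N$, then it is unique and $\Delta<N$. In that case all nonextreme terms of $L$ have $x=0$, and $\sigma(U)=0$ shows that this term also has $\|x\|=o(n)$. Thus all subsums of $E$ have $\|x\|=o(n)$, and the sum of $\|x\|$ over $E$ is $o(n)$.

Since $\sigma(U)=0$, the multiplicity of $e_1+e_2$ is $o(n)$ or $n-o(n)$. In the latter case, replace $e_2$ by $e_1+e_2$. We obtain $U=e_1^{n-s}e_2^{n-s'}F$, where $F$ may be regarded as a sequence over $\Z^2$ with $\sum(|x|+|y|)=o(n)$ and $\sigma(F)=(s,s')$. By \eqref{level},
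\begin{equation}\label{plane}
1\le x(X)\le s-1\quad\text{for all nontrivial }X\mid F\text{ with }y(X)\le0.
\end{equation}
So $F=E_-E_-'F_+$, where $E'_-$ consists of the terms with $x\le0$, and $F_+$ of those with $x,y\ge1$. The basis $(e_2,e_1)$ is also adapted. Its parameters are $N'=-x(E'_-)$ and the number $u'$ of terms of $F$ with $x=0$.

Since $x(E_-F_+)\ge s$, \eqref{plane} gives $y(F_+)>N$. Choose $Xg\mid F_+$ with $y(X)\le N<y(Xg)$. Then $|X|\ge N-(y(F_+)-|F_+|)$, and $s-1\ge x(E_-)+|X|$ by \eqref{plane}. Substituting this in \eqref{identity} gives
\[
t\ge x(E_-)-|E_-|+y(E'_-)-|E'_-|.
\]
The terms on the axes contribute at least $u+u'$ to the right side. Lemma \ref{quadrant}, applied to the other terms, gives $\min\{N,N'\}\le t-u-u'$. Hence $N'+u'\le t$, and the basis $(e_2,e_1)$ has the required properties. This contradiction proves the first assertion.

For sharpness, let $h=\lfloor n/3\rfloor$ and consider
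\[
U=e_1^{n-1-3t}(e_1-e_2)^t\,e_2^{h}\,(e_1+e_2)^{n-2h-1}(2e_1+e_2)^{h+t+1}.
\]
This is a zero-sum sequence of length $2n-1-t$ with largest multiplicity $n-1-3t$. In a factorization into two nontrivial zero-sum sequences, one factor would have integral $y$-sum $0$. Its $x$-sum would then lie in $[1,n-1]$, which is impossible.
\end{proof}

\begin{proposition}\label{framed}
There are absolute constants $C_0\in\N$ and $\delta_0>0$ such that, for all $k$ and $n$, every $U\in\M_k(C_n^2)$ of deficiency $t$ with $t+1\le\delta_0n$ is $C_0(t+1)$-framed.
\end{proposition}
\begin{proof}
For $k=1$, Theorem \ref{main3} shows that $U$ is $(4t+1)$-framed.

\smallskip\noindent
CASE 1: $k=2$.

Suppose there is a family with $t+1=o(n)$, no infinite subfamily of which is $O(t+1)$-framed. If $\mathsf v_g(U)>n+3t$, then $g$ lies in the frame given by Theorem \ref{main3} for $g^{-n}U$, and $U$ is $(4t+1)$-framed. So all multiplicities are at most $n+3t$. Proposition \ref{approx} gives $U=e_1^{n-s}LE$ with $|s|,|E|=o(n)$ and $s\ge-3t$.

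Reserve $|s|+2t+1$ disjoint pairs in $L$. Suppose the other terms of $L$ contain a zero-sum sequence $B$ of length $n$. By Theorem \ref{main3}, at most $n+2t$ terms of $B^{-1}U$ differ from its apex. The reserved pairs force this apex to be $e_1$. So the frame is the given one, and $U$ is $(4t+1)$-framed, a contradiction. Hence $L$ has a zero-sum free subsequence of length $2n-o(n)$. Complete it to a minimal zero-sum sequence and apply Proposition \ref{approx}. We may take the resulting apex as $e_2$, and the resulting line meets $y=1$ in one point $e_3$. Thus
\[
U=e_1^{n-s}e_2^{n-s'}e_3^{n-s''}F,\qquad e_3=\xi e_1+e_2,\qquad\gcd(\xi,n)=1,
\]
where $e_1,e_2,e_3\notin\supp(F)$ and $|s'|,|s''|,|F|=o(n)$. If $\xi=-1$, we interchange $e_2$ and $e_3$ to get $\xi=1$. If $\xi=1$, the roles of $e_1$ and $e_2$ are symmetric.

\begin{claim}\label{lift}
If $X\mid F$ and $\|y(X)\|\gg n$, then $\xi=1$ and $\|x(X)\|=o(n)$.
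\end{claim}
\begin{proof}[Proof of \ref{lift}]
We have $\|y(F)\|=o(n)$, and also $\|x(F)\|=o(n)$ if $\xi=1$. So, passing to $X^{-1}F$ if necessary, we may assume that $-y(X)$ is represented by $i$ with $n\ll i\le0.6n$. For $p\in[0,i]$, let $j_p\in[0,n-1]$ represent $-x(X)-p\xi$. Either $j_p>n-s$, or $Xe_2^{i-p}e_3^pe_1^{j_p}$ is a zero-sum subsequence. By \eqref{short}, $j_p\ge n-i-o(n)$ in both cases.

So these $i+1$ distinct residues lie in an arc of $i+o(n)$ residues. This arc shares at least $i$ residues with its translate by $\xi$, whence $\|\xi\|=o(n)$. The progression therefore cannot wrap around, and $i\|\xi\|\le i+o(n)$. Thus $\xi=1$ and $j_0=j_i+i=n-o(n)$.
\end{proof}

By \ref{lift} and Lemma \ref{cross}, we may assume that $(e_1,e_2)$ is adapted. If $N\le3t$, then \eqref{key}, \eqref{identity} and $s\ge-3t$ show that $u$, $|E_-|$, $|s|$ and $c$ are $O(t+1)$, a contradiction. So $N>3t$.

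Now $\|\xi\|N\le\Delta\le N+t$. Hence $\xi=1$, and at most $t$ terms of $L$ differ from $e_2$ and $e_3$; the sum of $|x|$ over these terms is $o(n)$. Completing to level sequences with copies of $e_2$, we see that every nontrivial $X\mid F$ with $y(X)\le0$ has $x(X)$ represented by a positive integer of size $o(n)$. Applying \eqref{level} and \eqref{identity} to $E_-e_3^N$ gives $x(E_-)\le|E_-|+t$.

The basis $(e_2,e_1)$ is adapted too. Otherwise some $X\mid E_+$ has $\|x(X)\|\gg n$. Let $j\in[1,n]$ represent $x(X)$. Applying \eqref{short} to $Xe_3^{n-j}e_2^{j-y(X)}$ gives $y(X)\le|X|+t\le y(X)/2+t$. Then $y(E_-X)\le0$, so $\|x(X)\|=o(n)$, a contradiction.

Hence all these conclusions hold with $x$ and $y$ interchanged. In particular, $E_-$ has at most $t$ terms with $x=1$. It also has at most $t$ terms with $x\ge2$, so $x(E_-)\le3t$, while $y(E_-)<-3t$. Symmetrically, the sequence $E_-'$ of terms of $F$ with $x\le0$ has $y(E'_-)\le3t$ and $x(E'_-)<-3t$. Both coordinates of $\sigma(E_-E'_-)$ are therefore negative and of size $o(n)$. Adding copies of $e_1$ and $e_2$ contradicts \eqref{short}.

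\smallskip\noindent
CASE 2: $k\ge3$.

Let $C_0$ work for $k\le2$, set $r=C_0(t+1)$, and decrease $\delta_0$ so that $r\le n/1000$. We use induction on $k$. If $\mathsf v_g(U)\ge1.1n$, then $g$ lies in the frame of $g^{-n}U$, and we are done. So suppose that all multiplicities are less than $1.1n$.

By Lemma \ref{known}.2, for any $X\mid U$ with $|X|\le n/2$, we can remove $k-2$ zero-sum subsequences of length in $[1,n]$ that avoid $X$. Thus $X$ is contained in an $r$-framed member of $\M_2(C_n^2)$ dividing $U$. Apply this to $4r$ disjoint quadruples of distinct elements, which exist by the bound on the multiplicities. We obtain a frame with apex $e_1$, and a sequence $X_1\mid U$ consisting of $e_1^{2r}$ and $2r$ triples of distinct points of its line.

Any frame missing fewer than $2r$ terms of $X_1$ contains $e_1$ and one of the triples. Its line then contains two points with $y=1$, whereas a line through $e_1$ contains at most one such point. So it is the same frame. Taking for $X$ the product of $X_1$ and any $2r$ other terms, we see that $U$ has fewer than $2r$ terms outside this frame. So at least $(k-0.2)n$ terms lie on its line. By Lemma \ref{known}.2, we can remove from them $k-2$ zero-sum subsequences of length $n$ that avoid $X_1$. The remainder is $r$-framed by the same frame, and hence so is $U$.
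\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
1. We may assume $t\ge1$. By Proposition \ref{framed}, changing $O(t)$ terms turns $U$ into a sequence of the form \eqref{hom}, where one last term of the line is chosen to satisfy the congruence.

2. Let $A=\{(1,0),(1,n/2),(0,1),(n/2,1)\}$. Suppose a nontrivial zero-sum sequence has $i$ terms among the first two elements and $j$ among the last two. Then $n/2$ divides $i$ and $j$, and if one of them is zero, then $n$ divides the other. So its length is at least $n$. Therefore, for $h\in\N$,
\[
U=(1,0)^{n/2}(0,1)^{n-1}(n/2,1)\prod_{g\in A}g^{hn}
\]
lies in $\M_{4h+1}(G)$ and has deficiency $n/2-1$. Two distinct elements of order $2$ occur as differences in $A$, but only one occurs in a frame. So no frame contains $A$. By the classification recalled in the Introduction, an extremal sequence has at most one term outside some frame. Its distance from $U$ is therefore at least $hn-1$.
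\end{proof}

It remains to treat the groups with $m<n$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{zhong}, we may assume that $U$ has deficiency $t\ge1$. Set $q=n/m\ge2$ and $\ell=kq$. Let $\varphi\colon G\to G/mG\cong C_m^2$ be the canonical map, and note that $mG\cong C_q$. A \emph{block} is a nontrivial subsequence of $U$ with sum in $mG$. Since $\D_k(C_q)=\ell$, we have $\varphi(U)\in\M_\ell(C_m^2)$, again with deficiency $t$. Let $\delta_1>0$ be a small absolute constant.

\smallskip\noindent
CASE 1: $t\le\delta_1m$.

By Proposition \ref{framed}, $\varphi(U)$ is $r$-framed with $r=C_0(t+1)$. Set $\tau=10r$; we may assume $\tau\le m/100$. Let $A$ and $L$ consist of the terms of $U$ over the apex $\bar e_1$ and over the line. Their lengths are within $r$ of $am$ and $bm$, where $a,b\in\N$ and $a+b=\ell+1$.

If $U$ is written as a product of $\ell$ blocks, then all their sums equal one generator of $mG$, by Lemma \ref{known}.4. Factoring complements gives the following.
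\begin{itemize}
\item[(i)] The sum of a block of length at most $2m-r$ generates $mG$.
\item[(ii)] Let $\ell\ge3$. Two blocks have the same sum if they are disjoint and of total length at most $3m-r$, or if both lie in one subsequence $W$ with $|W|\le2m-r$.
\end{itemize}
For the last assertion, note that $W^{-1}U$ contains $\ell-2$ disjoint blocks with some term left over.

The \emph{cost} of an $m$-term subsequence $Y\mid L$ is the $j\in[0,m-1]$ with $\varphi(\sigma(Y))=-j\bar e_1$. We call $Y$ \emph{good} if $j\le m-\tau$. An \emph{$L$-block} consists of a good $Y$ and any $j$ terms of $A$; it is \emph{cheap} if $j<r$. If $a\ge2$, an \emph{$A$-block} consists of any $m$ terms of $A$. Since $\D_1(C_m^2)=2m-1$, any $2m-r$ terms of $L$ and $r-1$ terms of $A$ contain a cheap block.

\begin{claim}\label{same}
All $A$-blocks and $L$-blocks have the same sum $z$, a generator of $mG$.
\end{claim}
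\begin{proof}[Proof of \ref{same}]
If $\ell=2$, then $q=2$ and (i) suffices. Let $\ell\ge3$. If $a\ge2$, then by (ii) all $A$-blocks have the same sum, and each $L$-block has the sum of an $A$-block disjoint from it.

Let $a=1$, so that $b\ge3$. Each $L$-block has the sum of a cheap block disjoint from it. Suppose two cheap blocks have different sums. If $b\ge4$, a cheap block disjoint from both contradicts (ii). If $b=3$, choose for each of them a disjoint cheap block. By (ii), cheap blocks with different sums share fewer than $3r$ terms of $L$. So the four blocks use at least $4m-12r>|L|$ terms of $L$, a contradiction.
\end{proof}

If $a\ge2$, or if some good sequence has positive cost, then \ref{same} shows that all terms of $A$ equal one element $e_1$. If $a\ge2$, then moreover $me_1=z$, so $\ord(e_1)=n$.

Suppose $b=1$. Then $a=\ell\ge2$, the element $e_1$ has multiplicity $kn-O(t)$, and $\la e_1\ra\supset mG$ is a direct summand. The terms of $L$ lie in one coset generating $G/\la e_1\ra$. So $U$ is within $O(t)$ of form (II). From now on let $b\ge2$, and set $d=3\tau$.

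\begin{claim}\label{three}
There is $L'\mid L$ with $|L'|\ge bm-10\tau$ such that, for any three $(m-d)$-term subsequences $Y_1,Y_2,Y_3$ of $L'$, some $d$-term $R\mid(L')^{-1}L$ makes all $Y_iR$ good.
\end{claim}
\begin{proof}[Proof of \ref{three}]
Suppose $L$ has $d$ disjoint pairs $gg'$ with $6\varphi(g-g')\ne0$. Let $L'$ be the rest, and let $R$ take one term from each pair. The forbidden values of $\varphi(\sigma(R))$ form three arcs of $\tau-1$ residues modulo $m$. By Lemma \ref{cube}, the available values number more than $3\tau$ or include a coset of order at least $4$. In neither case do the arcs cover them.

Otherwise remove a maximal family of such pairs. Then $6\varphi$ is constant on the remaining terms, so all costs $j$ among them satisfy $m\mid6j$, whence $j\le5m/6$. Take any $d$ of these terms as $R$, and the rest as $L'$.
\end{proof}

Apply \ref{three} to sequences that differ in one term. If $a=1$ and all good sequences have cost $0$, it shows that all terms of $L'$ equal one element $e_2$, with $me_2=z$. As before, $U$ is within $O(t)$ of form (II), now with $A$ as the short part.

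Otherwise $A=e_1^{|A|}$, and for any three terms $g_1,g_2,g_3$ of $L'$ there are $j_i\in[0,m-\tau]$ with
\begin{equation}\label{coset}
g_1+j_1e_1=g_2+j_2e_1=g_3+j_3e_1.
\end{equation}
So $L'$ lies in one coset $e_2+\la e_1\ra$. Also $L'$ contains a good sequence $Y_0$, as we see by using $2m-10\tau$ of its terms and $10\tau-1$ terms of $A$. Thus $z\in\la e_1,e_2\ra$, and so $G=\la e_1,e_2\ra$. If $me_1=0$, then $a=1$ and $(e_1,e_2)$ is a basis, so $U$ is within $O(t)$ of form (I).

Suppose $me_1\ne0$. Then $\ord(e_1)\ge2m$. By \eqref{coset}, the terms of $L'$ can be written as $g=e_2-x(g)e_1$, with integers $x(g)$ any two of which differ by at most $m-\tau$. Changing $e_2$ within its coset, we may assume $x(Y_0)\in[0,m-\tau]$. Then $z=me_2$. By \ref{same}, no $m$-term $Y\mid L'$ has $x(Y)\in[-m,-\tau]\cup[m,2m-\tau]$. An exchange of one term cannot jump over either interval, so
\[
-\tau<x(Y)<m\qquad\text{for all $m$-term } Y\mid L'.
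\]
Order $L'$ by $x$, and set $h=\max\{0,2m-|L'|\}\le10\tau$. The top $m$ terms have mean less than $1$. So the lowest $m-h$ terms have $x\le0$, and the $h$ terms common to the top $m$ and the bottom $m$ have sum at most $h$. Hence the lowest $m-h$ terms have sum greater than $-\tau-h$, and one of them has $x=0$. It follows that only $O(t)$ terms have $x<0$, and that the positive values of $x$ have sum at most $m-1$.

Delete the terms with $x<0$, adjust the length, and add one term to make the sum exact. This shows that $U$ is within $O(t)$ of
\[
e_1^{am-1}\prod_{i=1}^{bm}(-x_ie_1+e_2),\qquad x_i\ge0,\quad\textstyle\sum x_i=m-1.
\]
If $a=1$, this has form (III). If $a\ge2$, then $me_1=me_2=z$, and it has form (IV) for the basis $(e_1,e_2-e_1)$.

\smallskip\noindent
CASE 2: $t>\delta_1m$.

We may assume that $kn/t$ exceeds any given absolute constant, since otherwise every extremal sequence is within $O(t)$ of $U$. Let $K$ be as in Lemma \ref{cover}, and set $\varepsilon=1/(24K+12)$. Let $S$ arise from $U$ by deleting one term. Then $|S|\ge\ell m-t$, and $S$ has no $k$ disjoint nontrivial zero-sum subsequences. In particular, it has fewer than $\ell$ disjoint blocks. Call a block \emph{short} if its length is at most $m$. By Lemma \ref{known}.2, any $j$ terms contain at least $j/m-3$ disjoint short blocks.

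If $S$ has $h$ disjoint blocks of length at most $(1-\varepsilon)m$, then it has at least $\ell-t/m-3+\varepsilon h$ disjoint blocks. So $h=O(t/m)$. Next consider couples of disjoint blocks with different sums, one short and one of length at most $7m/4$. If $S$ had $h=\lceil4t/m\rceil+12$ disjoint such couples, they would extend to at least $\ell-t/m-3-3h/4\ge\ell-h$ disjoint blocks. Lemma \ref{cyclic}, applied to their sums, gives a contradiction.

Delete maximal disjoint families of both kinds, and then one more short block, with sum $z$ say. We have deleted $O(t)$ terms. In the remaining sequence $S'$, all blocks are longer than $(1-\varepsilon)m$, and those of length at most $7m/4$ have sum $z$. Since $S'$ has at least $\ell/2$ disjoint short blocks, $z$ generates $mG$. Moreover,
\begin{equation}\label{floor}
\text{a block of $S'$ of length $(j+f)m$ has sum $jz$, if $j\in[1,2K+1]$ and $0\le f\le\tfrac23$.}
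\end{equation}
Indeed, it is a product of $j$ blocks, each of length at most $(1+f+j\varepsilon)m\le7m/4$.

Apply Lemma \ref{cover} to $\varphi(S')$. We obtain a coset $\bar g+\bar H$ and $R\mid S'$ with $\Sigma_{Km}(\varphi(R))=\bar H$. Suppose that $\bar g$ has order $m/p$ modulo $\bar H$, with $p\ge2$. Any $\lceil p/2\rceil m/p$ other terms over the coset are completed by $R$ to a block of length $(K+f)m$ with $\frac12\le f\le\frac23$. Delete this block and apply Lemma \ref{cover} again. The same cannot happen twice, since \eqref{floor}, applied to the two blocks and to their product, would give $2Kz=(2K+1)z$.

So we may assume that $\bar g$ has order $m$ modulo $\bar H$, whence $|\bar H|\le m$. Let $T$ consist of the remaining terms over $\bar g+\bar H$ outside $R$. It omits $O(t)$ terms of $U$. Two $m$-term subsequences of $T$ whose sums have the same image under $\varphi$ are completed to blocks by the same $Km$ terms of $R$. By \eqref{floor}, $\varphi$ is therefore injective on $\Sigma_m(T)$, and $|\Sigma_m(T)|\le m$.

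Starting from $Y=\{0\}$, remove pairs $g_1g_2$ from $T$ and replace $Y$ by $Y+\{g_1,g_2\}$, for as long as this can enlarge $Y$. During the first $m$ steps a translate of $Y$ lies in $\Sigma_m(T)$, so the process stops after fewer than $m$ steps. The remaining terms lie in a coset $g+H$, where $g$ is one of them and $H$ is generated by their differences. We have $Y+H=Y$, so $H\cap mG=\{0\}$ by injectivity.

These terms contain a short block. It must have length $m$, and it has sum $z$. So $z-mg\in H\cap mG$, and $mg=z$. If $ig\in H$, then $m\mid i$, hence $ig=0$, and so $n\mid i$. Thus there is a homomorphism $\chi\colon G\to\Z/n\Z$ with $\chi(g)=1$ and $\chi(H)=0$. Then $G=\ker\chi\oplus\la g\ra$ with $\ker\chi\cong C_m$, and all but $O(t)$ terms of $U$ lie in $g+\ker\chi$. Since $m=O(t)$, the sequence $U$ is within $O(t)$ of form (I).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica 15 (1995), 301--309.
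\bibitem{BHS} G. Bhowmik, I. Halupczok, and J.-C. Schlage-Puchta, \emph{The structure of maximal zero-sum free sequences}, arXiv:0811.4737.
\bibitem{GG} W. Gao and A. Geroldinger, \emph{On zero-sum sequences in $\Z/n\Z\oplus\Z/n\Z$}, Integers 3 (2003), A8.
\bibitem{GGG} W. Gao, A. Geroldinger, and D. J. Grynkiewicz, \emph{Inverse zero-sum problems III}, Acta Arith. 141 (2010), 103--152; addendum by D. J. Grynkiewicz, arXiv:2107.10619.
\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.
\bibitem{GY} A. Geroldinger and W. Yang, \emph{On a classical zero-sum invariant}, arXiv:2608.19090.
\bibitem{Ra} S. Rabinowitz, \emph{A census of convex lattice polygons with at most one interior lattice point}, Ars Combin. 28 (1989), 83--96.
\bibitem{Re} C. Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, Ph.D. thesis, Rostock, 2010.
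\bibitem{SC1} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. 307 (2007), 2671--2679.
\bibitem{SC2} S. Savchev and F. Chen, \emph{Long minimal zero-sum sequences in the group $C_2\oplus C_{2k}$}, Integers 12 (2012), A51.
\bibitem{SP} J.-C. Schlage-Puchta, \emph{All large primes have Property D}, arXiv:2509.02436.
\bibitem{Sc} W. A. Schmid, \emph{Inverse zero-sum problems II}, Acta Arith. 143 (2010), 333--343.
\bibitem{Yu} P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A 114 (2007), 1545--1551.
\bibitem{Za} D. Zakharov, \emph{Convex geometry and the Erd\H os--Ginzburg--Ziv problem}, arXiv:2002.09892.
\bibitem{Zh} Q. Zhong, \emph{On the inverse problem of the $k$-th Davenport constants for groups of rank $2$}, arXiv:2503.21231.
\end{thebibliography}

\end{document}
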